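\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\orch}{t_3^{orchard}}

\begin{document}
\title{Planes and Spheres by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ points that span $\mathbb{R}^3$, with no three on a line.
Purdy and Smith proved that if every plane misses at least $k$ of them and $n\geqslant 54k^2+\frac92k$,
then they determine at least $1+k\binom{n-k}{2}-\binom{k}{2}\frac{n-k}{2}$ planes.
When the points are not all on a sphere, no four are on a circle and $n\geqslant883$,
they showed that the least possible number of spheres is $1+\binom{n-1}{3}-\orch(n-1)$,
the last term being the maximum in the Orchard Problem.
We derive both lower bounds from one short double count, for $n\geqslant50k^2$ and $n\geqslant160$ respectively.
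We also give a short proof that the bound for spheres is attained.
\end{abstract}

\section{Introduction}

The Orchard Problem, now two centuries old, asks for the largest number $\orch(n)$ of three-point lines
among $n$ points of the plane with no four on a line.
Burr, Gr\"unbaum and Sloane \cite{BGS74} recount its history,
and Green and Tao \cite{GT13} solved it for large $n$.
In \cite{PS10}, Purdy and Smith found that it also governs a problem in space.
If $n\geqslant883$ points of $\mathbb{R}^3$ are not on one sphere or plane, with no three on a line and no four on a circle,
then they determine at least $1+\binom{n-1}{3}-\orch(n-1)$ spheres, and equality can occur.

Their proof rests on their other main result, a lower bound for the number of planes,
which extends theorems of Kelly and Moser \cite{KM58} and of Erd\H{o}s and Purdy \cite{EP77}.
To prove it they sort pairs of points by degree, obtain a rich plane from two overlapping pairs of low degree,
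and compare the values of a cubic at $k$ and $36k^2$.
The bound for spheres then takes seven cases.
The last of these inverts about every point, applies the theorem on planes with $k=4$,
and uses a further estimate for planes with at most four points.
Sharpness is shown by eliminating the radicals from a sum of four square roots.

Later work has brought deeper tools to neighboring questions.
Lin and Swanepoel \cite{LS21} found the minimum number of four-point spheres for sufficiently large $n$,
counting planes as spheres, by means of a structure theorem of Green--Tao type.
The problem for circles, studied by Elliott \cite{Ell67}, has now been settled for every $n$ (see \cite{CPW26,Wan26}).
The short proof of Cambie, Paliy and Wrona \cite{CPW26} for $n\geqslant15$ uses Langer's inequality from algebraic geometry.

The present article proves both theorems of Purdy and Smith, in larger ranges of $n$,
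with no tool beyond Melchior's Inequality \cite{Mel41}.
We weight the hyperplanes spanned by a point set so that every point sees the same total weight.
Summing over all points gives an estimate that is good when the richest hyperplane is small.
Summing over the points of that hyperplane gives one that is good when it is large.
In their product its size cancels (Section \ref{sec-hyp}).
This disposes of all sets with at most four-fifths of their points on a plane, or on a sphere or plane, respectively.
The other sets need only inclusion-exclusion, and for spheres two outside points suffice.
The extremal example comes from moving a sphere slightly off the center of a stereographic projection.

Several ingredients are borrowed.
Summing Melchior's Inequality over projections is done for $\mathbb{R}^3$ in \cite{PS10}.
Lemmas \ref{lem-rich-plane} and \ref{lem-one-off} and the count with two outside points are also from \cite{PS10},
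and are proved again here; bounds of this kind go back to \cite{EP77} and, for designs, to Woodall \cite{Woo69}.
Treating spheres as hyperplanes of $\mathbb{R}^4$ is classical, and is the approach of \cite{LS21}.
A division by the size of the richest circle, and a termwise inequality like the one in Lemma \ref{lem-weight}, occur in \cite{CPW26}.
Finally, planar estimates like our two sums are familiar from counting the regions of a line arrangement (cf.\ \cite{Shn10}).

\section{Hyperplanes Determined by Points in $\mathbb{R}^3$ and $\mathbb{R}^4$}
\label{sec-hyp}

Throughout this section $d$ is $3$ or $4$, and $X$ is a set of $n$ points of $\mathbb{R}^d$,
not contained in a hyperplane, any $d$ of which are affinely independent.

\begin{defn}
A \emph{block} is the set of points of $X$ on a hyperplane spanned by $X$.
The \emph{weight} of a block $B$ is $w(B)=\binom{|B|-1}{d-1}$.
We write $h$ for the number of blocks and $W$ for the sum of their weights.
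\end{defn}

Any $d$ points lie in exactly one block, so two blocks share at most $d-1$ points.

\subsection{The Average Weight of a Block}

Suppose a finite noncollinear set in the real projective plane determines $t_i$ lines with exactly $i$ points.
Melchior's Inequality \cite{Mel41} states that
\[
\sum_{i\geqslant2}(i-3)t_i\leqslant-3.
\]
(The dual arrangement has $V=\sum t_i$ vertices, $E=\sum it_i$ edges and $F\leqslant\frac23E$ faces,
so Euler's formula $V-E+F=1$ gives $E-3V\leqslant-3$.)

\begin{lem}
\label{lem-weight}
The average weight of a block is at most $d$. That is, $W\leqslant dh$.
\end{lem}
\begin{proof}
Fix a set $T$ of $d-2$ points of $X$, and project $X\setminus T$ from the point or line spanned by $T$ onto a projective plane.
The images are distinct, since any $d$ points are independent, and they are not collinear, since $X$ lies in no hyperplane.
The lines they determine correspond to the blocks $B\supset T$, and the line of $B$ carries $|B|-d+2$ images.
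Hence $\sum_{B\supset T}(|B|-d-1)\leqslant0$ by Melchior's Inequality. Summing over $T$,
\begin{equation}
\label{eqn-melchior}
\sum_B\binom{|B|}{d-2}(|B|-d-1)\leqslant0.
\end{equation}
For every integer $b\geqslant d$ we have
\[
\binom{b-1}{d-1}\leqslant d+\frac2d\binom{b}{d-2}(b-d-1),
\]
because the right side minus the left is $\frac16(b-3)(b-4)$ when $d=3$, and $\frac1{12}(b+3)(b-4)(b-5)$ when $d=4$.
Put $b=|B|$, sum over the blocks, and apply (\ref{eqn-melchior}).
\end{proof}

\subsection{The Number of Blocks}

\begin{thm}
\label{thm-blocks}
If no block has more than $\frac45n$ points, then
\[
h>\sqrt{\frac{n}{50}}\binom{n-1}{2}\quad\text{for }d=3,
\qquad
h>\sqrt{\frac{n}{100}}\binom{n-1}{3}\quad\text{for }d=4.
\]
\end{thm}
\begin{proof}
Put $N=\binom{n-1}{d-1}$. Sorting the $d$-subsets that contain a point $p\in X$ by their blocks gives
\[
\sum_{B\ni p}w(B)=N.
\]
Let $M$ be a largest block, and let $r=|M|$. Summing this identity over $p\in X$, and then over $p\in M$, we get
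\begin{align*}
nN&=\sum_B|B|\,w(B)\leqslant rW,\\
r\bigl(N-w(M)\bigr)&=\sum_{B\neq M}|B\cap M|\,w(B)\leqslant(d-1)W.
\end{align*}
Multiply these and cancel $r$. By Lemma \ref{lem-weight},
\[
nN\bigl(N-w(M)\bigr)\leqslant(d-1)W^2\leqslant(d-1)d^2h^2.
\]
Since $w(M)/N=\prod_{i=1}^{d-1}\frac{r-i}{n-i}<\left(\frac45\right)^{d-1}$, it follows that
\[
h^2>\frac{1-(4/5)^{d-1}}{(d-1)d^2}\,nN^2.
\]
The fraction is $\frac1{50}$ for $d=3$, and $\frac{61}{6000}>\frac1{100}$ for $d=4$.
\end{proof}

\section{Planes Determined by Points in $\mathbb{R}^3$}

For a fixed $n$, define
\[
f(x)=1+x\binom{n-x}{2}-\binom{x}{2}\frac{n-x}{2}=1+\frac14x(n-x)(2n-3x-1).
\]

\begin{lem}
\label{lem-rich-plane}
Suppose $S\subset\mathbb{R}^3$ has $n$ points, no three on a line, and a plane $\pi$ determined by $S$ misses exactly $x$ of them.
Then $S$ determines at least $f(x)$ planes.
\end{lem}
\begin{proof}
Each point off $\pi$ spans $\binom{n-x}{2}$ different planes with the pairs on $\pi$.
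The planes that arise from both of two such points $p$ and $q$ use disjoint pairs,
because $p$, $q$ and a third point lie on only one plane. So there are at most $\frac{n-x}{2}$ of them.
Apply inclusion-exclusion, and count $\pi$ as well.
\end{proof}

The next statement is \cite[Theorem 3.11]{PS10}, with $50k^2$ in place of $54k^2+\frac92k$.

\begin{thm}
\label{thm-planes}
Let $k$ be a positive integer and $n\geqslant50k^2$.
Suppose $S\subset\mathbb{R}^3$ has $n$ points, no three on a line and at most $n-k$ on any plane.
Then $S$ determines at least $1+k\binom{n-k}{2}-\binom{k}{2}\frac{n-k}{2}$ planes.
\end{thm}
\begin{proof}
Let $h$ be the number of planes.
\begin{itemize}
\item Case 1: No plane contains more than $\frac45n$ points.

Theorem \ref{thm-blocks} gives $h>k\binom{n-1}{2}$, so $h\geqslant1+k\binom{n-1}{2}\geqslant f(k)$.

\item Case 2: Some plane misses exactly $x$ points, where $k\leqslant x<\frac n5$.

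Lemma \ref{lem-rich-plane} gives $h\geqslant f(x)$.
For $0<y<\frac n5$, the logarithmic derivative of $f(y)-1$ is
\[
\frac1y-\frac1{n-y}-\frac3{2n-3y-1}>\frac5n-\frac2n-\frac3n=0.
\]
Therefore $f(x)\geqslant f(k)$.\qedhere
\end{itemize}
\end{proof}

\section{Spheres Determined by Points in $\mathbb{R}^3$}

Call a finite set $S\subset\mathbb{R}^3$ \emph{admissible} if it is not contained in a sphere or a plane,
has no three points on a line, and has no four on a circle.
A sphere is \emph{determined} by such a set if it contains four of its points (which cannot then be coplanar).

Lift each $v\in S$ to $(v,\|v\|^2)\in\mathbb{R}^4$.
The equation $a\|v\|^2+u\cdot v+c=0$ of a sphere or plane becomes that of a hyperplane,
and every hyperplane through two or more lifted points comes from exactly one sphere or plane.
If four lifted points were affinely dependent, they would lie on two hyperplanes.
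The original points would then lie on two different spheres or planes, and hence on a circle or a line.
So the lift of an admissible set satisfies the hypotheses of Section \ref{sec-hyp} with $d=4$.
We identify its blocks with the spheres and planes that contain at least four points of $S$.

\subsection{Orchards on a Sphere}

\begin{lem}
\label{lem-one-off}
Let $M$ be a block with $r$ points in an admissible set $S$, and let $p\in S\setminus M$.
Exactly $\binom r3$ blocks contain $p$ and three points of $M$.
At most $\orch(r)\leqslant\frac13\binom r2$ of them are planes, and none is a plane if $M$ is coplanar.
\end{lem}
\begin{proof}
Different triples give different blocks, since a block through $p$ has at most three points in $M$.
If $M$ is coplanar, the only plane through one of its triples is the plane of $M$, which misses $p$.
Otherwise, project $M$ from $p$ onto a generic plane.
We obtain $r$ distinct points, no four on a line, whose three-point lines correspond to the planes in question.
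Finally, $\orch(r)\leqslant\frac13\binom r2$ because no two lines share a pair of points.
\end{proof}

We now show that the full loss of $\orch(r)$ spheres can occur.

\begin{thm}
\label{thm-sharp}
For each $n\geqslant5$, some admissible set of $n$ points determines exactly $1+\binom{n-1}{3}-\orch(n-1)$ spheres.
\end{thm}
\begin{proof}
Take $n-1$ points $(x_i,y_i)$ in the plane, no four on a line, with $\orch(n-1)$ three-point lines.
Given four of them and a function $g$ with values $g_i$ at these points,
let $D(g)$ be the determinant with rows $(x_i,y_i,1,g_i)$.
It is linear in $g$, and it vanishes when $g$ is affine.

We first arrange that $D(x^2+y^2)\neq0$ for every quadruple.
In a given quadruple, three points form a triangle, and at least two of its side lines miss the fourth point.
The product $g$ of the equations of two such lines vanishes at the three vertices but not at the fourth point, so $D(g)\neq0$.
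Discarding the affine part of $g$, we see that $D$ is a nonzero linear functional on quadratic forms.
The positive definite forms make up an open set, so one of them avoids the kernels of all these finitely many functionals.
A linear change of coordinates turns it into $x^2+y^2$.

For $\epsilon\geqslant0$, let $\sigma_\epsilon$ be the sphere $x^2+y^2+z^2=z+\epsilon$.
It contains the point $p_i=z_i\cdot(x_i,y_i,1)$, where $z_i$ is the positive root of
\[
(1+x_i^2+y_i^2)z^2=z+\epsilon.
\]
Four of the $p_i$ are coplanar exactly when the determinant with rows $(z_ix_i,z_iy_i,z_i,1)$ vanishes,
that is, when $D(1/z)=0$.
At $\epsilon=0$ we have $1/z_i=1+x_i^2+y_i^2$, so $D(1/z)\neq0$ for every quadruple.
The $z_i$ are continuous in $\epsilon$, so we may fix $\epsilon>0$ for which no four $p_i$ are coplanar.

Let $S$ consist of the $p_i$ and the origin $o$, which is not on $\sigma_\epsilon$.
No three points of $S$ are collinear, since the $p_i$ lie on a sphere and on different lines through $o$.
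A circle through three $p_i$ contains no fourth, and it misses $o$ because it lies on $\sigma_\epsilon$.
The only sphere or plane through four $p_i$ is $\sigma_\epsilon$.
Thus $S$ is admissible, and its spheres are $\sigma_\epsilon$ and one more for each triple of the $p_i$ not coplanar with $o$.
The triples coplanar with $o$ are those that come from the $\orch(n-1)$ three-point lines.
\end{proof}

\subsection{The Number of Spheres}

The next statement is \cite[Theorem 4.5]{PS10}, with $160$ in place of $883$.

\begin{thm}
\label{thm-spheres}
For $n\geqslant160$, the minimum number of spheres determined by an admissible set of $n$ points is
\[
1+\binom{n-1}{3}-\orch(n-1).
\]
\end{thm}
\begin{proof}
By Theorem \ref{thm-sharp}, only the lower bound remains. Let $M$ be a largest block, and let $r=|M|$.
\begin{itemize}
\item Case 1: $r\leqslant\frac45n$.

By Theorem \ref{thm-blocks}, there are more than $\sqrt{1.6}\binom{n-1}{3}>1.26\binom{n-1}{3}$ blocks.
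Each block contains at least four triples, and each triple lies on just one plane.
So the number of blocks that are planes is at most
\[
\frac14\binom n3=\frac{n}{4(n-3)}\binom{n-1}{3}<0.26\binom{n-1}{3}.
\]
This leaves more than $\binom{n-1}{3}$ spheres.

\item Case 2: $\frac45n<r\leqslant n-2$.

Choose two points $p$ and $q$ outside $M$.
By Lemma \ref{lem-one-off}, each lies on at least $\binom r3-\frac13\binom r2$ spheres through three points of $M$.
A pair from $M$ lies in only one block with $p$ and $q$, so at most $\frac13\binom r2$ spheres are counted twice.
The number of spheres is therefore at least
\[
2\binom r3-\binom r2=\frac16r(r-1)(2r-7)>\binom{n-1}{3},
\]
since $r(r-1)>\frac{16}{25}(n-1)(n-2)$ and $2r-7>\frac85n-7>\frac{25}{16}(n-3)$.

\item Case 3: $r=n-1$.

If $M$ is cospherical, its sphere and those of Lemma \ref{lem-one-off} give the bound.
If $M$ is coplanar, that lemma gives $\binom{n-1}{3}$ spheres, which is enough because $\orch(n-1)\geqslant1$.\qedhere
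\end{itemize}
\end{proof}

\section{Conclusion}

Theorems \ref{thm-planes} and \ref{thm-spheres} are now independent of each other:
they come from the cases $d=3$ and $d=4$ of the same count.
The fraction $\frac45$ was chosen to serve both with little arithmetic,
and we do not expect $50k^2$ or $160$ to be the true thresholds.
The minimum number of circles is known for every $n$, and it is natural to ask for the same for spheres.
Only the values $n<160$ are left undecided by the argument given here.

\end{document}
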